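\documentclass[aps,prd,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\vb}{\bar v}
\newcommand{\lb}{\bar\ell}
\newcommand{\Li}{\mathrm{Li}}
\begin{document}

\title{Soft-gluon corrections to the ratio of direct-photon and pion
production: N$^3$LL resummation and the color dependence of $k_T$ effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the threshold resummation of inclusive pion production, and
hence of the $\gamma/\pi^0$ ratio, from NNLL to N$^3$LL accuracy. The
missing ingredient, the complete two-loop soft matrix, is derived in closed
form. It contains a three-parton color correlation that had been reported
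to vanish. We also calculate the renormalons of this matrix in the
large-$n_f$ limit. Under the usual renormalon hypothesis they fix the
pion's soft power corrections in terms of the photon's, with no new
parameter. At $90^\circ$, and up to a logarithm, the effective
$\langle k_T\rangle$ in the main pion channels is 1.7 to 2.7 times that in
the photon's Compton channel. Such corrections do not cancel in
$\gamma/\pi^0$. The results are analytic, and no fit to data is made.
\end{abstract}
\maketitle

\section{Introduction}

Direct photons of large transverse momentum ($p_T$) probe the gluon
distribution at large $x$, but the fixed-target data have been hard to
describe in perturbative QCD. Apanasevich {\it et al.}~\cite{source}
examined the $\gamma/\pi^0$ ratio, in which many uncertainties cancel. They
found next-to-leading order (NLO) theory to be above the data at
$\sqrt s=19$--$24$~GeV, in fair agreement at 31--39~GeV, and slightly below
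at higher energies. Gaussian smearing, with a common $\langle k_T\rangle$
for photons and pions~\cite{ktprd}, hardly changed the ratio. The trend was
left unexplained, and no resummation for pions was then available.

Threshold resummation for pions has since been carried out at
next-to-leading logarithmic (NLL) accuracy, where it gives a much larger
enhancement than for photons~\cite{dFV}, and at NNLL~\cite{HRSV}. The
fixed-order cross section is known at NNLO~\cite{CGMP}. For direct photons
the N$^3$LL ingredients exist~\cite{BS,BBM,BBLM}, and the soft function is
known to three loops~\cite{LS}. The accuracy of the ratio is therefore
limited by the pion. Its two-loop soft function was studied in
Ref.~\cite{BG}, but the three-parton (``tripole'') term was set to zero
there.

We show that this term is needed for the soft function to be finite, and we
calculate it. This completes the N$^3$LL ratio,
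Eqs.~(\ref{main})--(\ref{resum}). We then derive a relation between the
power corrections for pions and photons, Eq.~(\ref{Krel}), to replace the
assumption of a common $\langle k_T\rangle$.

\section{$\gamma/\pi^0$ Ratio}

Consider the subprocess $1+2\to3+4$, where 3 is the photon or the
fragmenting parton and 4 starts the recoiling jet. We write
\begin{equation}
v=-\frac{(p_1-p_3)^2}{\hat s},\quad \vb=1-v,\quad \ell=\ln v,\quad
\lb=\ln\vb,\quad a_s=\frac{\alpha_s(\mu)}{4\pi}.
\end{equation}
Let $\hat s_4$ be the squared mass of the recoiling system, and let
$\hat\sigma(N)$ be the Mellin moment of the partonic cross section in
$1-\hat s_4/\hat s$ at fixed partonic rapidity. We take as given the
threshold factorization of Refs.~\cite{LOS,BS,HRSV}. Up to terms suppressed
by $1/N$, and at factorization scale $\mu$, it reads
\begin{align}
\hat\sigma(N)&=j_4(N,\mu)\,{\rm Tr}\,[\bH(\mu)\,\bS(N,\mu)],\\
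\bS&=\sum_X\langle0|Y^\dagger|X\rangle\langle X|Y|0\rangle\,e^{-n\cdot k_X},
\qquad n=\frac{2Np_4}{\hat s}.
\end{align}
Here $j_4$ is the inclusive jet function, $\bH$ is the hard color matrix,
and $Y$ is the time-ordered product of the lightlike Wilson lines of the
hard partons. As in Ref.~\cite{BS}, no collinear factors are divided out of
$\bS$. We use $d=4-2\ep$ and the $\overline{\rm MS}$ scheme.

With color charges $\bT_i$ and Casimirs $C_i$, define
\begin{equation}
\bC_{ij}=-\bT_i\cdot\bT_j,\qquad
\bF=f^{abc}T_1^aT_2^bT_3^c=-i[\bC_{12},\bC_{13}]=i[\bC_{12},\bC_{23}].
\end{equation}
For $i,j\le3$ we introduce the scales
$x_{ij}^2=2p_i\cdot p_j/(n\cdot p_i\;n\cdot p_j)$, so that
\begin{equation}
x_{12}^2=\frac{\hat s}{N^2v\vb},\quad x_{13}=v\,x_{12},\quad
x_{23}=\vb\,x_{12},\quad L_{ij}=\ln\frac{x_{ij}e^{-\gamma_E}}{\mu}.
\label{xij}
\end{equation}

Our main result, derived in Sec.~\ref{sec:soft}, holds for every $2\to2$
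channel:
\begin{equation}
\ln\bS=\sum_{i<j\le3}\bC_{ij}\,w(L_{ij})-64\pi a_s^2\,\tau\,\bF+O(a_s^3),
\label{main}
\end{equation}
\begin{equation}
\tau=\frac{L_{13}^3-L_{23}^3}{3}+\zeta_2\ln\frac v{\vb}
+S_{1,2}(v)-S_{1,2}(\vb),
\label{tau}
\end{equation}
where $S_{1,2}(v)=\frac12\int_0^v dy\,\ln^2(1-y)/y$.

The function $w$ is known from direct-photon production. There $\bT_3=0$,
and the soft function is $\exp[C_sw(L_{12})]$ with $C_s=(C_1+C_2-C_4)/2$.
Equations (24), (25) and (27) of Ref.~\cite{BBM} give
\begin{equation}
w=a_s(8L^2+\pi^2)+a_s^2\left[-\tfrac{16}3\beta_0L^3+8k_1L^2
+2(k_2-\pi^2\beta_0)L+k_3\right],
\label{w}
\end{equation}
with $\beta_0=\frac{11}3C_A-\frac43T_Fn_f$ and
\begin{align}
k_1&=C_A\left(\tfrac{67}9-\tfrac{\pi^2}3\right)-\tfrac{20}9T_Fn_f,\nonumber\\
k_2&=C_A\left(28\zeta_3-\tfrac{808}{27}+\tfrac{11\pi^2}9\right)
 +T_Fn_f\left(\tfrac{224}{27}-\tfrac{4\pi^2}9\right),\\
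k_3&=C_A\left(\tfrac{2428}{81}+\tfrac{335\pi^2}{54}-\tfrac{22\zeta_3}9
 -\tfrac{14\pi^4}{15}\right)
 +T_Fn_f\left(-\tfrac{656}{81}-\tfrac{50\pi^2}{27}+\tfrac{8\zeta_3}9\right).
\nonumber
\end{align}

To resum the logarithms we evolve all factors to the scale
$\mu_s=\sqrt{\hat s}/\bar N$, with $\bar N=Ne^{\gamma_E}$, where $\bS$ has
no logarithms of $N$:
\begin{align}
\hat\sigma^\pi&=E_1E_2E_3\;j_4(N,\mu_s)\,
{\rm Tr}\left[\bU\,\bH(\mu_h)\,\bU^\dagger\,\bS(N,\mu_s)\right],\nonumber\\
\hat\sigma^\gamma&=E_1E_2\;j_4(N,\mu_s)\,
|U_\gamma|^2H_\gamma(\mu_h)\,e^{C_sw(L_{12})}.
\label{resum}
\end{align}
The hard scale is $\mu_h=\sqrt{\hat s}$, and $j_4$ is evolved from
$\mu^2=\hat s/\bar N$. The evolution factors are
\begin{equation}
E_i=\exp\int_{\mu_F}^{\mu_s}\frac{d\mu}\mu\,2(B_i-A_i\ln\bar N_i),\qquad
\bU={\cal P}\exp\int_{\mu_h}^{\mu_s}\frac{d\mu}\mu\,\boldsymbol\Gamma,
\end{equation}
with $(N_1,N_2,N_3)=(\vb N,vN,N)$. The diagonal splitting functions behave
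as $A_i/(1-z)_++B_i\,\delta(1-z)$ near $z=1$. The matrix
$\boldsymbol\Gamma$ is the anomalous dimension of the hard amplitude, and
$U_\gamma$ is the three-parton analog of $\bU$. Through two
loops~\cite{dipole},
\begin{equation}
\boldsymbol\Gamma=2\gamma_c\left[\ell\,\bC_{13}+\lb\,\bC_{23}
-i\pi\bC_{12}\right]+(\hbox{real})\,\mathbf 1+(\hbox{imaginary})\,\mathbf 1,
\qquad \gamma_c=4a_s+\dots
\label{Gamma}
\end{equation}
The imaginary multiple of the identity drops out of cross sections.

N$^3$LL accuracy requires the two-loop hard~\cite{BFPZ,BBLM},
jet~\cite{jets} and soft functions. It also requires the three-loop
anomalous dimensions~\cite{ADG,MVV,BS} and the four-loop
$A_i$~\cite{cusp4}. The only four-loop part of $\boldsymbol\Gamma$ that
enters is its coefficient of $\ln\mu$, which is $-\sum_iA_i$~\cite{BN19}.
With Eq.~(\ref{main}) all of these are known.

Equation (\ref{resum}), convoluted with parton distributions and
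fragmentation functions as in Ref.~\cite{HRSV}, thus gives $\gamma/\pi^0$
at N$^3$LL. Its expansion fixes every term $\alpha_s^3\ln^kN$ with $k\ge1$
relative to the Born cross section. The first line of Eq.~(\ref{resum})
also applies to photons produced by fragmentation.

\section{Two-Loop Corrections for Soft Gluon Emission}
\label{sec:soft}

We use light-cone coordinates with $\omega=n\cdot k$ and
$k_\perp=\omega x$. This maps the directions of emission onto a
plane~\cite{Hatta}. Partons 1, 2 and 3 sit at points $x_i$ with separations
$x_{ij}$, and parton 4 is at infinity. By Eq.~(\ref{xij}) the three points
lie on a line, with 3 between 1 and 2.

For a gluon with $k^2=\lambda^2$ and bare coupling $g_0$,
\begin{equation}
g_0^2\,\frac{d^dk\,\delta_+(k^2-\lambda^2)}{(2\pi)^{d-1}}
=a_s(\mu^2e^{\gamma_E})^\ep\,\omega^{1-2\ep}d\omega\,[dx],\qquad
[dx]=\frac{d^{2-2\ep}x}{\pi^{1-\ep}}.
\end{equation}
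With $r_i^2=(x-x_i)^2+\lambda^2/\omega^2$, the eikonal factors are
\begin{equation}
{\cal S}_{ij}=\frac{p_i\cdot p_j}{2\,p_i\cdot k\;p_j\cdot k}
=\frac{x_{ij}^2}{\omega^2r_i^2r_j^2},\qquad
{\cal S}_{i4}=\frac1{\omega^2r_i^2}.
\end{equation}
Purely virtual graphs are scaleless.

Single emission has the weight $4g_0^2\sum_{i<j}\bC_{ij}{\cal S}_{ij}$. For
later use we integrate $\lambda^2$ with the weight
$(\lambda^2)^{-1-u}/[\Gamma(-u)\Gamma(1+u)]$, which becomes
$\delta(\lambda^2)$ at $u=0$. Terms with $j=4$ are scaleless. For the
others we set $m^2=\lambda^2/\omega^2$. The $\omega$ integral is then
$\Gamma(-2u-2\ep)$, and the $x$ integral is
$\Gamma(1+\ep)\int_0^1dy\,x_{ij}^2(m^2+y\bar y\,x_{ij}^2)^{-1-\ep}$, with
$\bar y=1-y$. The integrals over $m^2$ and $y$ are Beta functions. The
coefficient of $a_s\bC_{ij}$ is
\begin{equation}
D(u,\ep)=4(\mu^2e^{\gamma_E})^\ep\,
\frac{\Gamma(1+u+\ep)\,\Gamma^2(-u-\ep)}{\Gamma(1+u)}\,(x_{ij}^2)^{-u-\ep}.
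\label{D}
\end{equation}
At $u=0$ this gives the bare one-loop matrix,
\begin{equation}
\bS_1=\sum_{i<j\le3}\bC_{ij}\,\frac4{\ep^2}\,e^{-2\ep L_{ij}}
\left[1+\tfrac32\zeta_2\ep^2+O(\ep^3)\right],
\label{S1}
\end{equation}
in agreement with Eq.~(\ref{w}).

At two loops, the squared double-emission current~\cite{CG99} has two
parts. The first is the symmetrized product of two single emissions, and it
integrates to $\bS_1^2/2$. The second, which includes quark pairs, can be
written by color conservation as a sum of $\bC_{ij}$ times a universal
function of $p_i$, $p_j$ and the soft momenta. The two-parton part of the
one-loop current~\cite{CG00} has the same form. It is the same for incoming
and outgoing lines, since its phase enters only as $\cos\pi\ep$.

By rescaling invariance, each of these two-parton terms integrates to a
function of $x_{ij}$ alone, and to zero if $j=4$. Setting $\bT_3=0$ shows
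that the renormalized function is $w$. This gives the dipole sum in
Eq.~(\ref{main}), whose structure was also found in Ref.~\cite{BG}.

There remains the three-parton part of the one-loop current. By Eqs.~(23)
and (26) of Ref.~\cite{CG00}, its weight is
\begin{equation}
\frac{g_0^4(4\pi)^\ep}{2\pi^2\ep^2}\,
\frac{\Gamma^3(1-\ep)\Gamma^2(1+\ep)}{\Gamma(1-2\ep)}\,\sin\pi\ep
\sum_{k,i,j\ \rm distinct}\nu_{ij}\,{\cal S}_{ki}\,{\cal S}_{ij}^{\,\ep}\,
f^{abc}T_k^aT_i^bT_j^c ,
\end{equation}
where $\nu_{12}=\nu_{21}=1$ and $\nu_{ij}=-1$ otherwise.

Suppose one of the three labels is 4. The $x$ integral then depends only on
the distance between the other two points. Both it and the sign $\nu$ are
symmetric in these two labels, while the color factor is antisymmetric, so
such terms cancel. In the other terms the $\omega$ integral gives
$\Gamma(-4\ep)$. The bare tripole, in units of $a_s^2$, is therefore
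\begin{equation}
\bS_{\rm tri}=-\frac{2\pi\bF}{\ep^2}(\mu^2e^{\gamma_E})^{2\ep}\,
\frac{\Gamma(1-4\ep)\Gamma^2(1-\ep)\Gamma(1+\ep)}{\Gamma(1-2\ep)}
\left[2(I_{312}-I_{321})-{\cal A}\right],
\label{Stri}
\end{equation}
where
\begin{equation}
I_{kij}=\int[dx]\,\frac{x_{ki}^2}{r_k^2r_i^2}
\left(\frac{x_{ij}^2}{r_i^2r_j^2}\right)^{\ep},\qquad
{\cal A}=\sum_{k,i,j\le3}\varepsilon_{kij}\,I_{kij}.
\end{equation}
These integrals converge for $-\frac13<\ep<0$, and are needed through
$O(\ep^2)$.

To evaluate $I_{kij}$, let
\begin{equation}
U=\frac{x_{ij}^2}{x_{ki}^2},\quad V=\frac{x_{kj}^2}{x_{ki}^2},\quad
\rho=\frac VU,\quad W=yV+\bar yU,\quad X=1-\frac{y\bar y}W.
\end{equation}
We join $r_k^2$ and $r_i^2$ with a Feynman parameter $y$, and then join
$r_j^2$ with a parameter $\xi$, continuing analytically in its exponent.
This gives
\begin{equation}
x_{ki}^{4\ep}I_{kij}=\frac{U^\ep\,\Gamma(1+3\ep)}{\Gamma(1+\ep)\Gamma(\ep)}
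\int_0^1\!dy\,\bar y^{\ep}\int_0^1\!d\xi\,
\frac{\xi^{\ep-1}(1-\xi)^{-2\ep}}{[(1-\xi)y\bar y+\xi W]^{1+3\ep}}.
\end{equation}
The $\xi$ integral is hypergeometric. After a Pfaff transformation,
\begin{equation}
x_{ki}^{4\ep}I_{kij}=\frac{\Gamma(1+3\ep)\Gamma(1-2\ep)}
{\Gamma(1+\ep)\Gamma(1-\ep)}
\int_0^1\frac{dy\;(U/W)^\ep}{y^{1+2\ep}\,\bar y^{1+\ep}}\;
{}_2F_1(-4\ep,\ep;1-\ep;X).
\end{equation}
We subtract from ${}_2F_1$ its value at $X=1$, which is given by Gauss's
formula. The difference is $4\ep^2[\zeta_2-\Li_2(X)]+O(\ep^3)$. It vanishes
at both endpoints, so it may be expanded under the integral:
\begin{equation}
x_{ki}^{4\ep}I_{kij}=\frac{\Gamma(1+2\ep)}{\Gamma(1+\ep)}\,h(\rho)
+4\ep^2\Phi+O(\ep^3),
\end{equation}
\begin{equation}
h(\rho)=\int_0^1\frac{dy\;(\bar y+y\rho)^{-\ep}}{y^{1+2\ep}\,\bar y^{1+\ep}},
\qquad
\Phi=\int_0^1\frac{dy}{y\bar y}\,[\zeta_2-\Li_2(X)].
\end{equation}

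Put $h_0=\Gamma(1-2\ep)\Gamma(1-\ep)/\Gamma(1-3\ep)$. Then
$h(1)=-3h_0/2\ep$, and Euler's transformation gives
\begin{equation}
\rho h'=h_0\,\rho^{-2\ep}\,{}_2F_1(-4\ep,-\ep;1-3\ep;1-\rho)
=h_0\left[\rho^{-2\ep}+4\ep^2\Li_2(1-\rho)+O(\ep^3)\right].
\end{equation}
Integrating, with $G=h_0\,\Gamma(1+2\ep)/\Gamma(1+\ep)$ and
$\Psi(\rho)=\int_1^\rho dt\,\Li_2(1-t)/t$, we find
\begin{equation}
I_{kij}=G\,x_{ki}^{-4\ep}\left[-\frac1\ep-\frac{\rho^{-2\ep}}{2\ep}
+4\ep^2\big(\Psi(\rho)+\Phi\big)+O(\ep^3)\right].
\label{I}
\end{equation}

The exchange $k\leftrightarrow i$ inverts $\rho$ and leaves $\Phi$
unchanged. Since $\Psi(\rho)-\Psi(1/\rho)=-\frac16\ln^3\rho$,
\begin{equation}
I_{kij}-I_{ikj}=G\,x_{ki}^{-4\ep}
\left[2\ln\rho+\tfrac23\ep^2\ln^3\rho+O(\ep^3)\right].
\end{equation}
For $kij=312$, $123$ and $231$, the pair $(x_{ki}/x_{12},\ln\rho)$ equals
$(v,2\lb)$, $(1,2\ell-2\lb)$ and $(\vb,-2\ell)$, respectively. In the sum
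the terms of order $\ep^0$ and $\ep$ cancel, leaving
\begin{equation}
{\cal A}=16\ep^2\,\ell\lb\,(\ell-\lb)+O(\ep^3).
\label{A}
\end{equation}

We still need $\Phi$ for $I_{312}$. With $z=1/v$, we have $U=z^2$,
$V=(z-1)^2$, $\rho=\vb^2$ and $X=(y-z)^2/W$. Two identities follow by
direct differentiation:
\begin{equation}
\partial_z\ln X=-\frac{2y\bar y}{(y-z)W},\qquad
\frac{2z(1-z)}{(y-z)W}=\partial_y\ln X-\partial_y\ln W.
\end{equation}
Since $d/d\lb=z(z-1)\,d/dz$, they imply
\begin{equation}
\frac{d\Phi}{d\lb}=\int_0^1dy\,\ln(1-X)\,(\partial_y\ln X-\partial_y\ln W).
\end{equation}
The first term is a total derivative and vanishes, because $X=1$ at both
ends. The second, with $1-X=y\bar y/W$, gives
\begin{align}
\frac{d\Phi}{d\lb}&=\Li_2(1-1/\rho)-\Li_2(1-\rho)
+\tfrac12(\ln^2V-\ln^2U)\nonumber\\
&=-2\,\Li_2(1-\vb^2)-4\ell\lb .
\end{align}
The dilogarithm cancels against $d\Psi/d\lb=2\,\Li_2(1-\vb^2)$. Both $\Psi$
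and $\Phi$ vanish at $\vb=1$, so
\begin{equation}
\Psi+\Phi=4\int_{\vb}^1\frac{dt}t\,\ln t\,\ln(1-t)
=4S_{1,2}(v)-2\ell\lb^{\,2}.
\label{PsiPhi}
\end{equation}
The integral $I_{321}$ follows by $v\leftrightarrow\vb$.

We insert Eqs.~(\ref{I}), (\ref{A}) and (\ref{PsiPhi}) into
Eq.~(\ref{Stri}). The terms in $\ell\lb(\ell-\lb)$ cancel. The $\Gamma$
functions, including $G$, combine to
$e^{2\gamma_E\ep}[1+7\zeta_2\ep^2+O(\ep^3)]$. Writing
$\Delta_p=L_{13}^p-L_{23}^p$, we obtain
\begin{equation}
\bS_{\rm tri}=\pi\bF\left\{-\frac{16\Delta_1}{\ep^2}+\frac{32\Delta_2}\ep
-\frac{128}3\Delta_3-112\zeta_2\Delta_1
-64\left[S_{1,2}(v)-S_{1,2}(\vb)\right]\right\}.
\label{bare}
\end{equation}

The renormalized matrix is $\bZ^\dagger\bS_{\rm bare}\bZ$. Up to a multiple
of the identity, $\bZ$ is the infrared factor of the hard amplitude. Its
logarithm is linear in the $\bC_{ij}$ through two loops~\cite{dipole}. By
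Eqs.~(\ref{Gamma}) and (\ref{S1}), its one-loop term is
$a_s(\bZ_R-4\pi i\,\bC_{12}/\ep)$, with
$\bZ_R=-\sum\bC_{ij}(2/\ep^2-4L_{ij}/\ep)$. The Baker--Campbell--Hausdorff
formula therefore adds exactly one term that is not a dipole to the $a_s^2$
coefficient of $\ln\bS$:
\begin{equation}
\frac{4\pi i}\ep\,[\bC_{12},\bS_1+\bZ_R]
=\pi\bF\left\{\frac{16\Delta_1}{\ep^2}-\frac{32\Delta_2}\ep
+\frac{64}3\Delta_3+48\zeta_2\Delta_1\right\}.
\label{ct}
\end{equation}
The sum of Eqs.~(\ref{bare}) and (\ref{ct}) is $-64\pi\tau\bF$. This
completes the derivation of Eq.~(\ref{main}).

The cancellation of both poles checks the sign and normalization, since
Eq.~(\ref{ct}) makes no use of the one-loop current. It also shows that the
tripole cannot vanish: without it, $\bS$ would be divergent.

The limit $v\to0$ checks the finite part. Here $I_{321}$ splits into two
regions, each of them a two-point integral:
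\begin{equation}
I_{321}\to
\frac{\Gamma^2(-2\ep)\Gamma(1+3\ep)}{\Gamma^2(1+\ep)\Gamma(-4\ep)}\,
x_{12}^{-4\ep}-\frac G{2\ep}\,x_{13}^{-4\ep}.
\end{equation}
The first coefficient is $G[-1/\ep+16\zeta_3\ep^2+O(\ep^3)]$. This agrees
with Eqs.~(\ref{I}) and (\ref{PsiPhi}), since $S_{1,2}(1)=\zeta_3$.

We now ask where the new term enters the cross section. In a real
orthonormal color basis, the $\bC_{ij}$ and the Born matrix $\bH_0$ are
real and symmetric~\cite{FSS}, while $\bF$ is antisymmetric. Hence
${\rm Tr}[\bH_0\bF]=0$, and the tripole does not affect NNLO. The phase in
$\bU$ makes it contribute at the next order. Expanding Eq.~(\ref{resum}),
its logarithmic term is
\begin{equation}
\frac{\delta\hat\sigma^\pi}{\hat\sigma^\pi_{\rm Born}}
=8\pi^2\,\tau(\mu_s)\,\big\langle[\bC_{12},[\bC_{12},\bC_{13}]]\big\rangle
\left(\frac{\alpha_s}\pi\right)^3\ln\bar N,
\end{equation}
where the brackets denote the Born average. This is an N$^3$LL term, and it
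has no counterpart for direct photons.

For $qq'\to qq'$, the two eigenvalues of $\bC_{12}$ differ by one, so the
double commutator equals $(\bC_{13}-\bC_{23})/2$. Its average is
$(-\frac16-\frac76)/2=-\frac23$. At $v=\frac14$ we have
$\tau(\mu_s)=-2.195$, and the correction is about
$116\,(\alpha_s/\pi)^3\ln\bar N$. It vanishes at $v=\frac12$.

\section{Power Corrections and $k_T$ Smearing}

The soft scale $\sqrt{\hat s}/N$ is the lowest scale in the problem. At
large $N$, the soft function therefore dominates the power corrections.
Those of the jet function involve only $N\Lambda^2/\hat s$.

At each order, the terms of $\ln\bS$ with the most powers of $n_f$ come
from one gluon dressed with quark loops. Their Borel transform is obtained
by replacing the gluon propagator with
$(e^{5/3}\mu^2)^u/(-k^2)^{1+u}$~\cite{Beneke}. The measurement depends only
on the total soft momentum, so the cut of this propagator is the weight
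used in Eq.~(\ref{D}). Setting $\ep=0$ there gives
\begin{equation}
\ln\bS=\frac1{\beta_0}\int_0^\infty du\,e^{-u/\beta_0a_s}\,{\cal B}(u),\qquad
{\cal B}=4\,\Gamma^2(-u)\sum_{i<j\le3}\bC_{ij}
\left(\frac{e^{5/3}\mu^2}{x_{ij}^2}\right)^{u}+\dots
\label{Borel}
\end{equation}
The dots are counterterms, which remove the pole at $u=0$ and are regular
for $u>0$. As a check, the term linear in $u$ reproduces the
$n_f$-dependent $L^3$ and $L^2$ terms of Eq.~(\ref{w}).

The only singularities are double poles at positive integers. There is thus
no correction linear in $N\Lambda/\sqrt{\hat s}$, just as in Drell--Yan
production~\cite{BB}. Each pole gives an ambiguity of the form
$\sum\bC_{ij}\,\delta(x_{ij})$, with one function $\delta$ for all dipoles
and all channels. The first pole gives $\delta=(g+g'\ln x^2)/x^2$.

These statements are exact for the leading-$n_f$ terms. To apply them, we
make the usual assumption that the true power corrections have the
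structure of the ambiguities. Let $K_\gamma(N)=\exp[\frac32\delta(x_{12})]$
be the correction factor for $qg\to\gamma q$, where $C_s=\frac32$. By
Eq.~(\ref{xij}), the pion's correction at the same $\hat s$ and $v$ is
\begin{equation}
\delta\ln\bS=\tfrac23\left[\bC_{12}\ln K_\gamma(N)
+\bC_{13}\ln K_\gamma(N/v)+\bC_{23}\ln K_\gamma(N/\vb)\right].
\label{Krel}
\end{equation}
This relation covers all powers and contains no free parameter.

To compare with smearing, give the colliding pair a Gaussian transverse
momentum $Q_T$. This shifts $\hat s_4$ by $2\hat p_TQ_T\cos\phi$, where
$\hat p_T^2=v\vb\hat s$. The moments are then multiplied by
$\exp(\langle Q_T^2\rangle/x_{12}^2)$. If we keep the first power and
neglect its logarithm, Eq.~(\ref{Krel}) is therefore a Gaussian smearing,
but with a color-dependent width:
\begin{equation}
\frac{\langle Q_T^2\rangle_\pi}{\langle Q_T^2\rangle_\gamma}=\tfrac23\,\bP,
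\qquad \bP=\bC_{12}+\frac{\bC_{13}}{v^2}+\frac{\bC_{23}}{\vb^2}.
\end{equation}
The last two terms come from dipoles that end on the observed parton.
Smearing of the initial state alone does not contain them.

At $90^\circ$, color conservation makes $\bP$ diagonal in the $s$-channel
representation. With $\bT_s=\bT_1+\bT_2$,
\begin{equation}
\bC_{12}=\tfrac12(C_1+C_2-\bT_s^2),\qquad
\bC_{13}+\bC_{23}=\tfrac12(\bT_s^2+C_3-C_4).
\end{equation}
Table~\ref{tab} lists the averages for the main channels of
proton--nucleon scattering, using the Born color weights~\cite{dFV}.
Evolution at NLL multiplies these weights by $4^{\chi\bT_s^2}$, where
$\chi=\int_{\mu_s}^{\mu_h}\gamma_c\,d\mu/\mu>0$. Since $\bP$ increases with
$\bT_s^2$, evolution can only raise $\langle\bP\rangle$.

\begin{table}
\caption{Born averages at $v=\frac12$. The observed parton is written first
in the final state. The last column is
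$\langle k_T\rangle_\pi/\langle k_T\rangle_\gamma
=(2\langle\bP\rangle/3)^{1/2}$. The Casimirs of
$\mathbf 3,\mathbf 6,\mathbf{15},\mathbf 8,\mathbf{27}$ are
$\frac43,\frac{10}3,\frac{16}3,3,8$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llcccc}
Channel & Color weights & $\langle\bC_{12}\rangle$ &
$\langle\bC_{13}+\bC_{23}\rangle$ & $\langle\bP\rangle$ & Ratio\\
\hline
$qq'\to qq'$ & $\bar{\mathbf3}:\mathbf6=2:1$ & $1/3$ & $1$ & $13/3$ & 1.70\\
$qq\to qq$ & $\bar{\mathbf3}:\mathbf6=2:9$ & $-5/33$ & $49/33$ & $191/33$ & 1.96\\
$qg\to qg$ & $\mathbf3:\bar{\mathbf6}:\mathbf{15}=25:18:45$ & $3/11$ & $35/33$ & $149/33$ & 1.73\\
$qg\to gq$ & $\mathbf3:\bar{\mathbf6}:\mathbf{15}=25:18:45$ & $3/11$ & $30/11$ & $123/11$ & 2.73\\
$gg\to gg$ & $\mathbf1:\mathbf8_S:\mathbf{27}=1:2:3$ & $1/2$ & $5/2$ & $21/2$ & 2.65\\
\end{tabular}
\end{ruledtabular}
\end{table}

The ordering does not rely on the Gaussian form. By Eq.~(\ref{Krel}) and
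the table, the average correction exceeds the photon's in all five channels
whenever $\ln K_\gamma(2N)>\frac76\ln K_\gamma(N)>0$. A Gaussian has 4 in
place of $\frac76$.

We can estimate, though only roughly, the effect on the hadronic ratio. Let
the central spectra fall locally as $e^{-bp_T}$, and let the pion carry a
typical fraction $z$ of its parton's momentum. Smearing gives the observed
$p_T$ a variance $z^2\langle Q_T^2\rangle/8$, so that
\begin{equation}
\frac{\ln K_\pi}{\ln K_\gamma}\approx\tfrac23\langle\bP\rangle\,z^2
\left(\frac{b_\pi}{b_\gamma}\right)^2 .
\end{equation}
A common $\langle k_T\rangle$ amounts to replacing
$\frac23\langle\bP\rangle$ by 1. For equal slopes and $z=0.8$, that choice
multiplies $\gamma/\pi^0$ by $K_\gamma^{0.36}$. The smallest entry of
Table~\ref{tab} multiplies it instead by $K_\gamma^{-0.85}$. The sign of
the effect is reversed for any $z>0.59$.

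At fixed $x_T=2p_T/\sqrt s$, $\ln K_\gamma$ falls as $1/s$, up to
logarithms. If $K_\gamma>1$, the ratio is thus reduced most at the lowest
energies, which is the direction of the trend in Ref.~\cite{source}. The
renormalons do not fix the sign or size of $\ln K_\gamma$. Its size should
not be taken from fits that add $k_T$ to NLO, because those also mimic
perturbative radiation.

\section{Relation to Recent Progress in Theory}

Reference~\cite{HRSV} gave the one-loop soft matrices and the NNLL
resummation on which we build. The function $w$ is from Ref.~\cite{BBM}.
The closest calculation is Ref.~\cite{BG}, which treats the same four
Wilson lines and the same measurement. We agree with its dipole structure,
but Eqs.~(\ref{bare}) and (\ref{ct}) contradict its statement that the
tripole vanishes.

Nonzero tripoles are known for other observables, including
$N$-jettiness~\cite{BDMR} and the transverse energy--energy
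correlator~\cite{GLMZ}. Very recently they were computed for the fully
differential and transverse-momentum-dependent dijet soft
functions~\cite{dijet}. Equation (\ref{bare}) should also follow from the
bare fully differential function by a collinear-singular projection along
$p_4$. We have not made that comparison.

Even powers in eikonal cross sections were discussed in
Refs.~\cite{BB,LSV}. Sterman and Vogelsang~\cite{SV} derived the $1/p_T^2$
corrections to direct photons from initial-state radiation. They found the
accompanying logarithm, and noted that it can turn an enhancement into a
suppression at very large $x_T$. Equation (\ref{Borel}) includes
final-state radiation and the full color structure of pion production. To
our knowledge, it and Eq.~(\ref{Krel}) have not appeared before.

\section{Conclusions}

We have derived the complete two-loop threshold soft matrix for inclusive
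hadron production. With it, the pion cross section, the fragmentation part
of the photon cross section, and the $\gamma/\pi^0$ ratio can be resummed
at N$^3$LL, one order beyond existing results.

We have also found that the leading-$n_f$ renormalons for pions and photons
are governed by one dipole function, evaluated at different scales. Under
the renormalon hypothesis, the main pion channels have a much larger
effective $\langle k_T\rangle$ than the photon. The insensitivity of
$\gamma/\pi^0$ to smearing found in Ref.~\cite{source} rests on a common
$\langle k_T\rangle$, which this calculation does not support.

We have not shown that these effects account quantitatively for the
measured trend. They cannot remove disagreements between experiments at the
same energy. A quantitative test requires evaluating Eq.~(\ref{resum}),
matched to NNLO, with modern parton distributions and fragmentation
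functions. Equation (\ref{Krel}) would allow that test to be made with a
single nonperturbative function for both photons and pions.

\end{document}
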